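\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bantay's trace from the Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short algebraic proof of Bantay's formula \cite{Ban97}, which computes from modular data the trace of a self-braiding in any channel of a unitary modular tensor category. The proof evaluates the trace of one morphism in two ways. A single application of naturality, followed by the definition of the statistics phase, replaces the string diagrams and the Drinfeld center of earlier treatments. The same calculation applies to degenerate braidings and to indicators of higher degree.
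\end{abstract}

\section{Introduction}

Bantay \cite{Ban97} wrote down, for rational conformal field theories, an expression for the trace of the self-braiding $\eps_{a,a}$ in a channel $c\prec a\times a$. Its vacuum case, the formula for the Frobenius-Schur indicator, was established for modular tensor categories by Ng and Schauenburg \cite{NgSc07}. Giorgetti and Rehren \cite{GiRe17} proved the formula for all channels in unitary modular tensor categories (UMTCs) by string diagrams. It is also obtained in \cite{BDGRTW19}, and it can be deduced from the theory of generalized indicators \cite{NgSc10}, see \cite{NRW24}. In this note we prove the full formula by a calculation of a few lines. The point is that $\eps_{a,a}$, multiplied by the monodromy of $a\times a$ with a third object $b$, equals $\eps_{a,a}$ placed between \emph{two copies of the monodromy of $a$ with $b$}. In the latter form the self-braiding drops out of the trace by the Markov property, and what is left is the square of a monodromy, whose eigenvalues are known.

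\section{Bantay's trace}

Throughout this section $\C$ is a UMTC, strict without loss of generality, with tensor product $\times$, unit $\id$ and braiding $\eps_{a,b}:a\times b\to b\times a$. The irreducible objects $a_i$, $i\in\Delta$, represent its sectors, with $a_0=\id$. They have dimensions $d_i$, phases $\omega_i$ and fusion rules $N^k_{i,j}$. The braiding is natural and multiplicative,
\[
\eps_{a,b\times c}=(1_b\times\eps_{a,c})\circ(\eps_{a,b}\times 1_c),\qquad
\eps_{a\times b,c}=(\eps_{a,c}\times 1_b)\circ(1_a\times\eps_{b,c}),
\]
and the \emph{monodromy} $M_{a,b}:=\eps_{b,a}\circ\eps_{a,b}$ is natural in both arguments. We recall the basic facts about traces, phases and the $S$ matrix, all of which can be found in \cite{Reh90}, \cite[Sec.~3, 4]{LoRo97}, \cite[Ch.~2, 3]{BaKi01}.

Let $R_a:\id\to\overline a\times a$ belong to a standard solution of the conjugate equations. The unnormalized left inverse, or partial trace, is the map
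\[
\Phi_a:\End(a\times x)\to\End(x),\qquad
\Phi_a(f):=(R_a^*\times 1_x)\circ(1_{\overline a}\times f)\circ(R_a\times 1_x).
\]
For $x=\id$ it is the categorical trace $\tr$. One has $\tr(f\circ g)=\tr(g\circ f)$, $\tr\circ\,\Phi_a=\tr$ and $\tr(1_{a_i})=d_i$. The phase of $a=a_i$ is defined by $\Phi_a(\eps_{a,a})=\omega_i 1_a$. Morphisms of the form $1_a\times f$ can be pulled out of $\Phi_a$, so this definition amounts to the \emph{Markov property}
\begin{equation}\label{eq:markov}
\tr\big((1_a\times f)\circ(\eps_{a,a}\times 1_x)\circ(1_a\times g)\big)=\omega_i\tr(f\circ g),
\qquad f,g\in\End(a\times x).
\end{equation}

By the balancing identity for the phases, $M_{a_i,\overline{a_r}}$ acts as the scalar $\omega_s/(\omega_i\omega_r)$ on each summand $a_s$ of $a_i\times\overline{a_r}$. There are $N^s_{i,\overline r}=N^i_{r,s}$ such summands, hence
\begin{equation}\label{eq:powers}
\tr\big(M_{a_i,\overline{a_r}}^{\,p}\big)=\sum_{s\in\Delta}N^i_{r,s}\,d_s\Big(\frac{\omega_s}{\omega_i\omega_r}\Big)^p,
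\qquad p=1,2,\ldots
\end{equation}
Finally, with $D:=(\sum_i d_i^2)^{1/2}$, the $S$ matrix is
\begin{equation}\label{eq:S}
S_{r,k}:=D^{-1}\tr(M_{a_k,\overline{a_r}}),\qquad\text{so that}\quad S_{s,0}=d_s/D.
\end{equation}
Modularity means that $S$ is invertible, and $S$ is then unitary.

\begin{definition}
For $i,k\in\Delta$ choose isometries $t^e_k:a_k\to a_i\times a_i$, $e=1,\ldots,N^k_{i,i}$, forming an orthonormal basis of $\Hom(a_k,a_i\times a_i)$. \emph{Bantay's trace} is the number $\tau_{k,i}$ given by
\[
\sum_e (t^e_k)^*\circ\eps_{a_i,a_i}\circ t^e_k=\tau_{k,i}\,1_{a_k},
\]
an empty sum being zero. The \emph{Frobenius-Schur indicator} is $\nu_i:=\omega_i\tau_{0,i}$.
\end{definition}

\begin{proposition}\label{prop:bantay}
In a UMTC, for all $i,k\in\Delta$,
\begin{equation}\label{eq:bantay}
\tau_{k,i}=\omega_i^{-1}\sum_{r,s\in\Delta}\overline{S_{r,k}}\,S_{s,0}\,N^i_{r,s}\,\frac{\omega_s^2}{\omega_r^2},
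\end{equation}
and consequently
\begin{equation}\label{eq:FS}
\nu_i=\sum_{r,s\in\Delta}S_{r,0}\,S_{s,0}\,N^i_{r,s}\,\frac{\omega_r^2}{\omega_s^2}.
\end{equation}
\end{proposition}

\begin{remark}
This is the main result of \cite{GiRe17}, and (\ref{eq:S}) is the convention for $S$ used there. If $S$ is defined without the conjugation of $a_r$, the bar in (\ref{eq:bantay}) has to be omitted.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:bantay}]
Put $a:=a_i$, $b:=\overline{a_r}$ and $M:=M_{a,b}$. We compute in two ways the trace of
\[
X:=M_{a\times a,b}\circ(\eps_{a,a}\times 1_b).
\]
Insert $1_{a\times a}=\sum_{k,e}t^e_k\circ(t^e_k)^*$. By cyclicity of the trace and naturality of the monodromy,
\[
\tr(X)=\sum_{k,e}\tr\Big(M_{a_k,b}\circ\big(((t^e_k)^*\circ\eps_{a,a}\circ t^e_k)\times 1_b\big)\Big)
=D\sum_k S_{r,k}\,\tau_{k,i}.
\]
On the other hand, multiplicativity of the braiding gives
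\begin{align*}
M_{a\times a,b}&=(1_a\times\eps_{b,a})\circ(M\times 1_a)\circ(1_a\times\eps_{a,b}),\\
\eps_{a,a\times b}&=(1_a\times\eps_{a,b})\circ(\eps_{a,a}\times 1_b).
\end{align*}
Moving $M$ through $\eps_{a,a\times b}$ by naturality, we find
\begin{equation}\label{eq:key}
\begin{aligned}
X&=(1_a\times\eps_{b,a})\circ(M\times 1_a)\circ\eps_{a,a\times b}\\
&=(1_a\times\eps_{b,a})\circ\eps_{a,a\times b}\circ(1_a\times M)\\
&=(1_a\times M)\circ(\eps_{a,a}\times 1_b)\circ(1_a\times M).
\end{aligned}
\end{equation}
Thus $\tr(X)=\omega_i\tr(M^2)$ by (\ref{eq:markov}). In view of (\ref{eq:powers}), the two evaluations say that
\begin{equation}\label{eq:transform}
\sum_k S_{r,k}\,\tau_{k,i}=\omega_i^{-1}\sum_s S_{s,0}\,N^i_{r,s}\,\frac{\omega_s^2}{\omega_r^2}
\qquad\text{for all } r\in\Delta.
\end{equation}
Applying $S^{-1}=S^*$ yields (\ref{eq:bantay}). For (\ref{eq:FS}), take $k=0$, use that $S_{r,0}$ is real, and exchange $r$ and $s$.
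\end{proof}

Closest to this argument are the graphical treatments: \cite[Thm.~4.25]{Wan10} and \cite{Bru16} for the vacuum channel, \cite{GiRe17} and \cite[Prop.~2.3]{BDGRTW19} for all channels. The idea of separating the channels by linking them with an auxiliary object and inverting $S$ is taken from there. What changes is the evaluation of the resulting link. In \cite{GiRe17} this takes more than a dozen diagrams: one passes to the conjugate channel, opens up a killing ring, expands two monodromies in separate bases of isometries, and deforms a graph with trivalent vertices until the bases can be contracted. Here it is the identity (\ref{eq:key}), which holds in any braided tensor category. No strand has to be bent, no isotopy or framing has to be checked, and channels with $N^k_{i,i}=0$ need no separate discussion.

The other known route identifies $\omega_i\tau_{k,i}$ with a generalized indicator \cite{NRW24}, see also \cite{BJT18}, and appeals to \cite[Prop.~6.1]{NgSc10}. It rests on the action of the modular group on such indicators and on the structure of the Drinfeld center of $\C$. Neither is needed above.

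\begin{remark}
The two tools are classical. In terms of braid generators, (\ref{eq:key}) reads $\sigma_2\sigma_1^2\sigma_2\sigma_1=\sigma_2^2\sigma_1\sigma_2^2$, a relation of the kind familiar from affine braid groups \cite{OrRa07}. For the Markov property see \cite{Jon87}, and \cite{FRS89} in the setting of left inverses. Together they identify the closure of this braid with the $(2,4)$ torus link. We claim no novelty for that topological fact, nor for the values (\ref{eq:powers}) of two-strand links, cf.\ \cite[Thm.~2.4]{BDGRTW19}.

The proof also parallels the original argument of Frobenius and Schur. For a group representation with character $\chi$, the trace of the flip composed with $g\otimes g$ is $\chi(g^2)$, and one concludes by orthogonality of characters. In (\ref{eq:transform}) the monodromy with $b$ plays the part of $g$.
\end{remark}

\begin{remark}
Unitarity of $\C$ is only a notational convenience. In an arbitrary modular tensor category, let $\Phi_a$ be the partial trace of the ribbon structure, replace the $(t^e_k)^*$ by the basis of $\Hom(a_i\times a_i,a_k)$ dual to the $t^e_k$, and write $(S^{-1})_{k,r}$ for $\overline{S_{r,k}}$. The proof is unchanged.
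\end{remark}

\section{Applications}

We recover two related formulas by the same calculation. Neither is used in the proof of Proposition \ref{prop:bantay}.

\subsection{On degenerate braidings}

Modularity entered only after (\ref{eq:transform}). That equation therefore holds in every unitary braided fusion category, with $S$ defined by (\ref{eq:S}). Let $\Delta'\subset\Delta$ consist of the degenerate sectors, i.e., those having trivial monodromy with all objects.

\begin{proposition}
In a unitary braided fusion category, for all $i\in\Delta$,
\[
\omega_i\sum_{k\in\Delta'}d_k\,\tau_{k,i}=\sum_{r,s\in\Delta}S_{r,0}\,S_{s,0}\,N^i_{r,s}\,\frac{\omega_s^2}{\omega_r^2}.
\]
\end{proposition}

\begin{proof}
By \cite[Lem.~2.13]{Mue03}, the sum $\sum_r S_{r,0}S_{r,k}$ equals $d_k$ for $k\in\Delta'$ and vanishes otherwise. Multiply (\ref{eq:transform}) by $\omega_iS_{r,0}$ and sum over $r$.
\end{proof}

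Isolating the term $k=0$ gives Bruillard's expression \cite{Bru16} for the indicator of a self-conjugate object in a premodular category.

\subsection{On indicators of higher degree}

For $a=a_i$ and $p\geq1$, let $a^p$ be the $p$-th tensor power and $c_p:=\eps_{a,a^{p-1}}\in\End(a^p)$ the cyclic braiding. Define $\tau^{(p)}_{k,i}$ in the same way as $\tau_{k,i}$, using $c_p$ and an orthonormal basis of $\Hom(a_k,a^p)$.

\begin{proposition}
In a UMTC, for all $i,k\in\Delta$ and $p\geq 1$,
\[
\tau^{(p)}_{k,i}=\omega_i^{-1}\sum_{r,s\in\Delta}\overline{S_{r,k}}\,S_{s,0}\,N^i_{r,s}\,\frac{\omega_s^p}{\omega_r^p}.
\]
\end{proposition}

\begin{proof}
Keep $b$ and $M$ as before and put $X_p:=M_{a^p,b}\circ(c_p\times1_b)$, so that $X_1=M$. Decomposing $a^p$ into irreducibles gives $\tr(X_p)=D\sum_kS_{r,k}\tau^{(p)}_{k,i}$.

For $p\geq2$ and $x:=a^{p-1}$, the steps of (\ref{eq:key}) become
\begin{align*}
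X_p&=(1_x\times\eps_{b,a})\circ(M_{x,b}\times1_a)\circ\eps_{a,x\times b}\\
&=(1_x\times M)\circ(c_p\times1_b)\circ(1_a\times M_{x,b}).
\end{align*}
Now $c_p=(1_a\times c_{p-1})\circ(\eps_{a,a}\times1_{a^{p-2}})$, and $c_{p-1}\times 1_b$ commutes with $M_{x,b}$ by naturality. Hence (\ref{eq:markov}) gives, for every $q\geq0$,
\[
\tr\big((1_{a^{p-1}}\times M^q)\circ X_p\big)=\omega_i\tr\big((1_{a^{p-2}}\times M^{q+1})\circ X_{p-1}\big).
\]
Iterating, $\tr(X_p)=\omega_i^{p-1}\tr(M^p)$. It remains to insert (\ref{eq:powers}) and to apply $S^{-1}$.
\end{proof}

For $k=0$ the double sum is the expression for the $p$-th indicator in \cite[Thm.~7.5]{NgSc07}. For general $k$, compare \cite[Prop.~6.1]{NgSc10} and \cite{BJT18}.

\end{document}
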